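\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\def\T{{\mathrm{\scriptscriptstyle T}}}
\def\d{{\rm d}}
\def\pr{{\rm pr}}
\def\U{{\mathcal U}}
\def\I{{\mathcal I}}
\def\<{\langle}
\def\>{\rangle}

\title{\bf The form of information operators in semiparametric models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mao (2018) computed the information operator when the log-likelihood is a twice differentiable function of an integral of the nuisance measure plus a linear functional of its log-density. The result is a multiplication operator plus an integral operator. We characterize this structure without differentiating the likelihood. The information operator is a multiplication plus an operator compact outside an arbitrarily small set if and only if rapidly oscillating directions with disjoint supports have asymptotically uncorrelated scores. Under a uniform version of differentiability in quadratic mean, this holds for any weakly continuous functional plus any local functional, and the conclusion is best possible. A local functional that is linear in the log-density is forced to be a sum over a simple point process, whose intensity is the multiplier. For such likelihoods the smoothness condition is also necessary. For positive efficient information, we replace a lower bound on the multiplier by a sharp integrability condition. The results are applied to frailty, excess hazard and missing data models.
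\end{abstract}

\section{Introduction}
In a regular parametric model with target $\theta$ and nuisance parameter $\psi$, the efficient information $I_{\theta\theta}-I_{\theta\psi}I_{\psi\psi}^{-1}I_{\psi\theta}$ is positive definite whenever the scores are linearly independent. This can fail when the nuisance parameter is infinite-dimensional, because the nuisance scores need not form a closed space. Whether they do depends on the operator that takes the place of $I_{\psi\psi}$.

Let $p_{\theta,\eta}$ be the densities of a model in which $\theta\in\mathbb R^d$ and $\eta$ is a finite measure, or a probability measure, on a space $\U$. Fix the true parameter, and write $p$, $P$ and $E$ for its density, law and expectation. Let $\dot l$ be the square-integrable score for $\theta$, and let $B:\dot H_\eta\to L_2(P)$ be the bounded score operator for $\eta$. Here $\dot H_\eta$ is $L_2(\eta)$ for finite measures and the mean-zero subspace $L_2^0(\eta)$ for probability measures. The efficient information $\tilde I$ is the covariance matrix of the part of $\dot l$ orthogonal to the range of $B$ (Bickel et al., 1993; van der Vaart, 1998, Ch.~25). Following Mao (2018), we distinguish two types of information operator.
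\begin{description}
\item[] Category 1: $B^*B$ is a continuously invertible operator plus a compact one, as in the frailty model of Murphy (1995).
\item[] Category 2: $B^*B$ is compact, as in the current status model of Huang (1996).
\end{description}

Mao (2018, 2020) treated both types through log-likelihoods of the form
\begin{equation}\label{eq:mao}
\log p_{\theta,\eta}=r(\theta)+f\left\{\int g(u;\theta)\d\eta(u)\right\}+L(\log\dot\eta),
\end{equation}
where $r$, $f$, $g$ and the linear functional $L$ depend on the data, and $\dot\eta$ is a density of $\eta$. We refer to the 2018 version throughout. Assuming that $f$ is twice differentiable and that differentiation commutes with expectation, its main theorem gives, on $L_2(\eta)$,
\begin{equation}\label{eq:maoform}
\begin{gathered}
B^*Ba(u)=\gamma(u)a(u)+\int\kappa(u,v)a(v)\d\eta(v),\\
\gamma(u)=-E\{\dot fg(u)\},\qquad \kappa(u,v)=-E\{\ddot fg(u)g(v)\}.
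\end{gathered}
\end{equation}
The integral term is compact if $\kappa$ is square-integrable. Local identifiability then implies that $\tilde I$ is positive definite, provided that $\gamma$ is bounded away from zero. The other general result that we know of is due to Zeng and Lin (2010). They allow a general functional of cumulative hazards in place of $f$, but assume a counting process form for $L$ and impose conditions on derivatives of the functional. Van der Vaart (1991), Escanciano (2016) and P\'erez-Izquierdo (2026) relate positive information to the range of $B^*$, without determining the form of $B^*B$.

In this paper we determine when such a decomposition holds. Theorem~\ref{thm:main} gives a necessary and sufficient condition in an arbitrary smooth model, and verifies it for a class of likelihoods much wider than \eqref{eq:mao}. Theorem~\ref{thm:point} shows that the point process form of $L$ is a consequence of smoothness and need not be assumed. It also identifies the exact amount of smoothness required. Neither theorem assumes pointwise derivatives, moment bounds or the existence of a kernel.

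Several ideas come from operator theory. The equivalence in Theorem~\ref{thm:main} is modeled on the theorem of Johnson and Parrott (1972), by which an operator commuting with all multiplications modulo compact operators is a multiplication plus a compact operator. We extract the multiplier by the diagonal process studied by Kadison and Singer (1959). Compactness outside small sets was studied for integral operators by Schachermayer and Weis (1981), and the role of atoms in Proposition~\ref{prop:calc} parallels Kalton (1978).

\section{The general formula}
Let $\U$ be a standard Borel space and let $\eta$ have no atoms. We may then identify $\U$ with $[0,1]$ and $\eta$ with a multiple of Lebesgue measure. Write $\Pi_n$ for the partition into $2^n$ dyadic intervals. A model for probability measures is extended to finite measures by setting $p_{\theta,\eta}=p_{\theta,\eta/\eta(\U)}$, and all conditions refer to the extension. In that case $B1=0$, and the original information operator is the restriction of $B^*B$ to $L_2^0(\eta)$. We can therefore always work on $L_2(\eta)$, with inner product $\<\cdot,\cdot\>$. A bounded function also denotes the corresponding multiplication operator.

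Fix $0<\epsilon_0\le1/2$. For $\|a\|_\infty\le\epsilon_0$, let $p_a$ be the density when $\d\eta$ is replaced by $(1+a)\d\eta$, and put
\[
R(a)=p_a/p,\qquad \rho(a)^2=\int\left\{p_a^{1/2}-p^{1/2}-\tfrac12(Ba)p^{1/2}\right\}^2 .
\]
Our standing assumption is differentiability in quadratic mean: $\rho(ta)=o(t)$ for each bounded $a$.

Call $(a_n)$ a \emph{null sequence} if it is bounded in $L_\infty(\eta)$ and $\int a_nh\,\d\eta\to0$ for all $h\in L_1(\eta)$. Signs that alternate on finer and finer intervals are the typical example. Call a bounded operator $K$ \emph{almost compact} if, for every $\epsilon>0$, there is a set $A$ with $\eta(A^c)<\epsilon$ such that $1_AK1_A$ is compact.

\begin{condition}[Uniform smoothness]\label{c:smooth}
As $t\downarrow0$, $\omega(t)=\sup\limsup_n\rho(ta_n)/t\to0$, where the supremum is over null sequences with $|a_n|\le1$.
\end{condition}

\begin{condition}[Additivity]\label{c:add}
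If $(a_n)$ and $(b_n)$ are null sequences bounded by $\epsilon_0$ and $a_nb_n=0$, then $R(a_n+b_n)-R(a_n)R(b_n)\to0$ in probability.
\end{condition}

Condition~\ref{c:smooth} holds if $\rho(a)=o(\|a\|_\infty)$. Condition~\ref{c:add} holds if $\log R=F+\Phi$, where $F$ is \emph{weakly continuous} and $\Phi$ is \emph{local}. By this we mean that $F(a_n)\to0$ in probability along null sequences bounded by $\epsilon_0$, and that $\Phi(a+b)=\Phi(a)+\Phi(b)$ whenever $ab=0$. The likelihood \eqref{eq:mao} is of this kind as soon as $f$ is continuous and $g$ is $\eta$-integrable.

The identity between information and expected second derivatives is replaced by the following lemma on Hellinger affinities. The longer proofs are in the Appendix.

\begin{lemma}\label{lem:aff}
Assume Condition~\ref{c:smooth}. Let $(a_n)$ be null with $|a_n|\le1$, and put $V_n(t)=\{R(ta_n)R(-ta_n)\}^{1/2}$. Then $(Ba_n)^2$ is uniformly integrable and, as $t\downarrow0$,
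\[
\limsup_n\left|EV_n(t)-1+\tfrac12t^2E(Ba_n)^2\right|=o(t^2).
\]
Moreover, $V_n(t)$ is the sum of a sequence that is uniformly integrable for each fixed $t$ and a remainder whose $L_1(P)$ norm has upper limit $o(t^2)$.
\end{lemma}

\begin{theorem}\label{thm:main}
\emph{(a)} The following two statements are equivalent.
\begin{enumerate}
\item[\rm(A)] $B^*B=\gamma+K$ for a bounded function $\gamma$ and an almost compact operator $K$.
\item[\rm(B)] $E(Ba_n\,Bb_n)\to0$ for all null sequences $(a_n)$ and $(b_n)$ with $a_nb_n=0$.
\end{enumerate}
\emph{(b)} Conditions~\ref{c:smooth} and~\ref{c:add} imply {\rm(A)}. Conversely, every non-negative operator of the form {\rm(A)} is the information operator of a model satisfying both conditions.

\noindent\emph{(c)} Under {\rm(A)}, the multiplier is unique, satisfies $0\le\gamma\le\|B\|^2$, and is determined by
\begin{equation}\label{eq:diag}
\int\gamma a^2\d\eta=\lim_n\sum_{D\in\Pi_n}E\{B(a1_D)\}^2,\qquad a\in L_\infty(\eta).
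\end{equation}
The operator $K$ is compact if and only if $\sup\{\|K1_D\|:\eta(D)\le\delta\}\to0$ as $\delta\downarrow0$.
\end{theorem}

When the local term is linear in the log-density, the multiplier can be read directly from the likelihood.

\begin{theorem}\label{thm:point}
Suppose that, for $\|a\|_\infty\le\epsilon_0$,
\begin{equation}\label{eq:lik}
\log R(a)=F(a)+L\{\log(1+a)\},
\end{equation}
where $F$ is weakly continuous and $L$ is any linear map from $L_\infty(\eta)$ to real random variables. Then Condition~\ref{c:smooth} holds if and only if all of the following hold.
\begin{enumerate}
\item[\rm(i)] $L(a)=\int a\,\d N$, where $N$ is a simple point process with mean measure $\gamma\,\d\eta$ for a bounded function $\gamma$.
\item[\rm(ii)] $Ba_n-L(a_n)\to0$ in probability along null sequences.
\item[\rm(iii)] $B^*B-\gamma$ is almost compact.
\end{enumerate}
\end{theorem}

Thus a smooth likelihood of the form \eqref{eq:lik} can contain no fractional, negative or repeated power of the density at a point, and no integral of its logarithm. Also, $\gamma=0$ if and only if $L=0$; Mao (2018, Proposition~1) has the ``if'' direction. Property (ii) is automatic when the score has Mao's form $L(a)+\dot f\int ga\,\d\eta$.

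\begin{remark}\label{rem:sharp}\rm
One cannot replace ``almost compact'' by ``compact'', even within \eqref{eq:mao}. Let $(A_j)$ be an infinite partition into sets of positive measure, and let $\mathcal E$ be conditional expectation given this partition. If $Z\sim\eta$ and only the cell containing $Z$ is observed, then $\gamma=0$ and $B^*B=\mathcal E$ on $L_2^0(\eta)$, which is not compact. Alternatively, draw $J$ with known probabilities equal to the true values of $\eta(A_j)$, and observe a point from $\eta(\cdot\mid A_J)$. Then $\gamma=1$, but $B^*B=1-\mathcal E$ has an infinite-dimensional null space. In both models $\rho(a)=O(\|a\|_\infty^2)$.

The standing assumption alone is also insufficient. Let $(e_j)$ be an orthonormal basis of bounded functions. Observe $J$ with $\pr(J=j)=2^{-j}$ and, given $J$, a normal variable with mean $2^{J/2}\int e_J\d\eta$ and variance one. Dominated convergence gives $\rho(ta)=o(t)$. The likelihood is \eqref{eq:mao} with $L=0$, yet $B^*B$ is the identity.
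\end{remark}

Derivatives of the likelihood, when they exist, give explicit expressions. Part (a) below does not require Condition~\ref{c:add}.

\begin{proposition}\label{prop:calc}
Assume Condition~\ref{c:smooth}.

\noindent\emph{(a)} If $Ba=\int a\,\d\mu$ for all bounded $a$, where $\mu$ is a data-dependent finite signed measure, then \eqref{eq:diag} holds with $\int_A\gamma\,\d\eta=E\sum_{u\in A}\mu(\{u\})^2$.

\noindent\emph{(b)} Assume \eqref{eq:lik}. If $F(ta)/t\to\int\phi a\,\d\eta$ in probability for each bounded $a$, with $E\int|\phi|\d\eta<\infty$, then $Ba=\int a\,\d N+\int\phi a\,\d\eta$ and $\gamma=-E\phi$. If $\{F(ta)+F(-ta)\}/t^2\to\ddot F(a,a)$ in $L_1(P)$, then $\<Ka,a\>=-E\ddot F(a,a)$.
\end{proposition}

\begin{remark}\rm
For \eqref{eq:mao}, part (b) returns \eqref{eq:maoform}. For probability measures, the extension to finite measures gives $\phi=\dot f(g-\int g\,\d\eta)-L(1)$, so that
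\[
\gamma=-E\left\{\dot f\left(g-\int g\,\d\eta\right)\right\}+EL(1).
\]
The last term is missing from Theorem~1 of Mao (2018). Without it, a directly observed $X\sim\eta$ would have $B^*B=0$.

Several nuisance measures can be treated as one measure on a disjoint union. If $\eta$ has atoms, (A) follows from the result for the non-atomic part, since all but finitely many atoms fit in the exceptional set.
\end{remark}

We next relate the multiplier to the two categories. Recall that $\int b\,\d\eta$ has positive information, with $\theta$ known, exactly when its gradient lies in the range of $B^*$ (van der Vaart, 1991).

\begin{corollary}\label{cor:class}
Suppose that \eqref{eq:diag} holds.

\noindent\emph{(a)} Category 1 implies that $\gamma$ is essentially bounded away from zero, and Category 2 implies that $\gamma=0$. Both converses hold if $B^*B-\gamma$ is compact.

\noindent\emph{(b)} If $\int b\,\d\eta$ has positive information for every bounded $b$, then $\int\gamma^{-1}\d\eta<\infty$.
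\end{corollary}
\begin{proof}
Let $\sigma_n$ take independent random signs on the cells of $\Pi_n$. For bounded $a$, the sequence $(a\sigma_n)$ is almost surely null, as shown at the start of the Appendix. By \eqref{eq:diag}, the average of $\|B(a\sigma_n)\|^2$ over the signs tends to $\int\gamma a^2\d\eta$. In Category 1 there is $c>0$ with $\liminf_n\|B(a\sigma_n)\|^2\ge c\int a^2\d\eta$, and in Category 2 the limit is zero. This proves (a), the converses being immediate.

In (b), the set $\{a\in\dot H_\eta:\|Ba\|\le1\}$ is weakly bounded in $L_1(\eta)$. The uniform boundedness principle gives $\int|a|\d\eta\le C\|Ba\|$ on $\dot H_\eta$. Apply this to $\sigma_n/(\gamma+\delta)$, subtracting its asymptotically negligible mean if necessary. In the limit, $\int(\gamma+\delta)^{-1}\d\eta\le C\{\int(\gamma+\delta)^{-1}\d\eta\}^{1/2}$. Let $\delta\downarrow0$.
\end{proof}

Under (A), the compactness required in part (a) always holds in the submodel where $\eta$ is known on a suitable set of arbitrarily small measure. The integral in part (b) is also the threshold for positive efficient information when the kernel is bounded.

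\begin{corollary}\label{cor:pd}
Suppose that $\gamma>0$ almost everywhere and that $B^*B-\gamma$ has a kernel $\kappa$ with
\[
\iint\frac{\kappa(u,v)^2}{\gamma(u)\gamma(v)}\,\d\eta(u)\d\eta(v)<\infty,
\]
as is the case if $\kappa$ is bounded and $\int\gamma^{-1}\d\eta<\infty$. Then $B$ extends to $L_2(\gamma\,\d\eta)$, and a least favorable direction exists in that space. The matrix $\tilde I$ is positive definite if and only if $h^\T\dot l+Ba=0$ with $a\in L_2(\gamma\,\d\eta)$ implies $h=0$.
\end{corollary}
\begin{proof}
On $L_2(\gamma\,\d\eta)$, the form $E(Ba\,Bb)$ is represented by the identity plus a Hilbert--Schmidt operator. Hence $B$ extends continuously and has closed range. That range is the closure of the original one, so it contains the projection of $\dot l$.
\end{proof}

Mao (2018, Corollary~1) requires $\gamma$ to be bounded away from zero, or else to vanish identically with a least favorable direction assumed to exist. The condition $\int\gamma^{-1}\d\eta<\infty$ cannot be weakened for bounded kernels. Take any bounded $\gamma>0$, and observe a Poisson process with mean measure $\gamma\,\d\eta$ together with an independent Poisson count with mean $e^\theta\eta(\U)$. At $\theta=0$ and $\eta(\U)=1$,
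\[
E(h\dot l+Ba)^2=\int\gamma a^2\d\eta+\left(h+\int a\,\d\eta\right)^2 .
\]
So $\kappa=1$ and the joint score operator is one-to-one. Minimizing over $a$ gives $\tilde I=(1+\int\gamma^{-1}\d\eta)^{-1}$, which is zero exactly when the integral diverges.

Finally, Condition~\ref{c:smooth} is automatic in many incomplete data problems. The following is a uniform version of the preservation of smoothness under loss of information (Le Cam and Yang, 1988).

\begin{proposition}\label{prop:loss}
Let the complete data be either a variable $Z\sim\eta$, or a random function $\zeta\ge0$ together with a process that is conditionally Poisson with mean measure $\zeta\,\d\eta$. In the second case, assume that the law of $\zeta$ is free of $\eta$ and that $\sup_uE\zeta(u)<\infty$. If the observed data arise from the complete data through a Markov kernel free of $\eta$, then $\rho(a)=o(\|a\|_\infty)$.
\end{proposition}

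\section{Applications}
\subsection{Frailty models with exact times and panel counts}
Let recurrent events be conditionally Poisson with mean measure $\zeta\,\d\Lambda$ on a bounded time interval, where $\zeta(u)=\xi(u)\exp\{\theta^\T Z(u)\}I(u\le C)$. Here $Z$ is a covariate process, $C$ is a censoring time, and $\xi$ is an arbitrary unobserved frailty process. Assume only that $E\zeta(u)$ is bounded. Event times $U_j$ are recorded on an observed set $O$. The remaining time is divided into finitely many intervals $I_k$, on which only the counts $n_k$ are recorded. Given $\zeta$, the observation scheme is independent of the events and free of $\Lambda$.

Proposition~\ref{prop:loss} gives Condition~\ref{c:smooth}. With $\bar a_k$ the mean of $a$ under $\zeta\,\d\Lambda$ on $I_k$,
\[
R(a)=\prod_{U_j\in O}\{1+a(U_j)\}\;E\left\{\prod_k(1+\bar a_k)^{n_k}\exp\left(-\int a\zeta\,\d\Lambda\right)\,\Big|\,\text{data}\right\}.
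\]
The integrand tends to one along null sequences. It is dominated by a data-dependent multiple of the complete-data likelihood ratio at $a=-\epsilon_0$. Thus \eqref{eq:lik} holds, and Theorem~\ref{thm:point} gives (A) with
\[
\gamma(u)=E\{\zeta(u)I(u\in O)\}.
\]
The likelihood may involve infinitely many integrals of $\Lambda$, and no derivative of it has been used.

\subsection{Excess hazard models}
Let a failure time have hazard $\lambda^*(t)+\xi e^{\theta^\T Z}\lambda(t)$ on a bounded interval. The population hazard $\lambda^*$ is known, $\xi$ is an unobserved frailty with $E(\xi e^{\theta^\T Z})<\infty$, and $\d\eta=\lambda\,\d t$. Under independent censoring we observe $Z$, a follow-up time $X$ and a failure indicator $\delta$. The likelihood is no longer linear in $\log\lambda$.

The failure time is the first point of a superposition of Poisson processes, so Proposition~\ref{prop:loss} applies. Let $w$ be the fraction of the observable hazard at $X$ that is due to the excess term. The likelihood depends on $a$ only through $a(X)$ and, continuously, through $\int_0^Xa\,\d\eta$. Along null sequences, therefore, $R(a_n)=1+\delta wa_n(X)+o_P(1)$, which gives Condition~\ref{c:add}. The score is a measure whose only atom has mass $\delta w$ at $X$. Hence (A) holds with $\int_A\gamma\,\d\eta=E\{\delta w^2I(X\in A)\}$.

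\subsection{Coarsened data and missing covariates}
Let $Z\sim\eta$ be observed through a variable $X$, by a mechanism free of $\eta$. Suppose that the conditional law of $Z$ given $X$ is almost surely either a point mass or non-atomic. Let $\pi(z)$ be the probability of the first case given $Z=z$. On $L_2^0(\eta)$ we have $Ba=E\{a(Z)\mid X\}$, so Propositions~\ref{prop:calc} and~\ref{prop:loss} give $\gamma=\pi$. Restricting to exact observations shows that $E(Ba)^2\ge\int\pi a^2\d\eta$.

Together with Corollary~\ref{cor:class} and the Cauchy--Schwarz inequality, this gives two equivalences. The operator $B^*B$ is continuously invertible if and only if $\pi$ is essentially bounded away from zero. All bounded linear functionals of $\eta$ have positive information if and only if $\int\pi^{-1}\d\eta<\infty$. Neither statement depends on what the inexact observations reveal. For related results on inverse weighting, see Khan and Tamer (2010).

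The decomposition (A) can fail here. Let $Z=(Z_1,Z_2)$ be a regressor, with $Z_1$ continuous and always observed and $Z_2$ sometimes missing. For a null sequence of signs $s_n(Z_1)$, take $a_n=s_nI(Z_2\in S)$ and $b_n=s_nI(Z_2\notin S)$. Then
\[
E(Ba_n\,Bb_n)\to E\{\pr(Z_2\in S\mid X)\,\pr(Z_2\notin S\mid X)\}.
\]
The limit is positive for some $S$ unless $X$ determines $Z_2$. Thus (B) fails, and no square-integrable kernel can represent $B^*B-\gamma$.

\section{Remarks}
In practice, one first checks Condition~\ref{c:smooth}, often by Proposition~\ref{prop:loss}. One then separates the log-likelihood into a weakly continuous term and a local term, and reads the multiplier from the latter. Second derivatives are needed only if a kernel is wanted, as in Corollary~\ref{cor:pd}.

It would be simpler if $K$ were always compact, so that $\gamma$ alone decided the category. Remark~\ref{rem:sharp} shows that this is false, and Theorem~\ref{thm:main}(b) shows that (A) is all that Conditions~\ref{c:smooth} and~\ref{c:add} imply. We have not given a criterion for positive $\tilde I$ when $\gamma$ vanishes on a set of positive measure, nor have we constructed estimators that attain the information bound.

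\appendix
\section*{Appendix}
We use auxiliary random variables independent of the data, and $E$ averages over them too. Write $E(Y;G)=E(Y1_G)$.

Suppose that $(b_n)$ is bounded in $L_\infty(\eta)$. Let $c_n$ be constant on the cells of $\Pi_{m(n)}$, $m(n)\ge n$, with independent, centered and uniformly bounded values. Then $(b_nc_n)$ is almost surely null, because its integral over a fixed dyadic interval has mean zero and variance $O(2^{-n})$. Convergence in $P$-probability for almost every realization implies convergence in joint probability. As before, $\sigma_n$ denotes independent random signs on the cells of $\Pi_n$.

\begin{proof}[Proof of Lemma~\ref{lem:aff}]
Put $S_n=Ba_n$ and write
\begin{equation}\label{eq:root}
R(\pm ta_n)^{1/2}=1\pm\tfrac12tS_n+r_\pm,\qquad\limsup_n\|r_\pm\|_{L_2(P)}\le t\omega(t).
\end{equation}
The left side of the equation is non-negative. So on $\{|S_n|\ge4/t\}$, one of $r_\pm$ is at least $t|S_n|/4$. Therefore
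\begin{equation}\label{eq:ui}
\limsup_nE(S_n^2;|S_n|\ge4/t)\le32\,\omega(t)^2,
\end{equation}
which gives uniform integrability. By the reverse Fatou lemma, \eqref{eq:ui} also holds for random sequences that are almost surely null.

Next, $1-\int(p_{ta_n}p_{-ta_n})^{1/2}=\frac12\int(p_{ta_n}^{1/2}-p_{-ta_n}^{1/2})^2$. For large $n$, the right side is $\frac12t^2ES_n^2$ up to an error $o(t^2)$. The set $\{p=0\}$ contributes at most $\rho(ta_n)\rho(-ta_n)$ to the integral on the left. This proves the expansion. Finally,
\begin{equation}\label{eq:V}
V_n(t)=\left(1-\tfrac14t^2S_n^2+r_++r_-\right)+\left\{\tfrac12tS_n(r_--r_+)+r_+r_-\right\}
\end{equation}
is the required decomposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\I=B^*B$ and $\I_m=\sum_{D\in\Pi_m}1_D\I1_D$.

\emph{Step 1: (A) implies (B) and part (c).} Let $(a_n)$ and $(b_n)$ be null. Replacing $K$ by a compact $1_AK1_A$ changes $\<Ka_n,b_n\>$ by $O\{\eta(A^c)^{1/2}\}$, uniformly in $n$. Hence
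\begin{equation}\label{eq:null}
\<Ka_n,b_n\>\to0\quad\text{for all null sequences }(a_n),(b_n).
\end{equation}
This gives (B). It also gives $\<\I_na,a\>=E\{B(a\sigma_n)\}^2\to\int\gamma a^2\d\eta$, which is \eqref{eq:diag}. Uniqueness and the bounds on $\gamma$ follow, since $0\le\I_n\le\|B\|^2$.

If $K$ is compact, then $\|K1_D\|=\|1_DK\|\to0$ as $\eta(D)\to0$, because $1_D\to0$ strongly. The converse follows from $\|K-1_AK1_A\|\le2\|K1_{A^c}\|$.

\emph{Step 2: (B) implies \eqref{eq:null}.} A subsequence of $(\I_m)$ converges in the weak operator topology. Its limit commutes with all dyadic indicators, and so is multiplication by a bounded function $\gamma$. Put $K=\I-\gamma$. Given null sequences $(a_n)$ and $(b_n)$, choose $m(n)\ge n$ with $|\<(\I_{m(n)}-\gamma)a_n,b_n\>|\le1/n$.

Form $C_n$ by including each cell of $\Pi_{m(n)}$ independently with probability $1/2$. Then $(a_n1_{C_n})$ and $(b_n1_{C_n^c})$ are almost surely null and have disjoint supports. By (B) and bounded convergence,
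\[
\tfrac14\<(\I-\I_{m(n)})a_n,b_n\>=E\<\I(a_n1_{C_n}),b_n1_{C_n^c}\>\to0 .
\]

\emph{Step 3: \eqref{eq:null} implies almost compactness.} Let $\mathcal E_m$ be conditional expectation given $\Pi_m$, and put $\Delta_m=K-\mathcal E_mK\mathcal E_m$. For $|a_m|,|b_m|\le1$,
\[
\<\Delta_ma_m,b_m\>=\<K(a_m-\mathcal E_ma_m),b_m\>+\<K\mathcal E_ma_m,b_m-\mathcal E_mb_m\>.
\]
Each term pairs a null sequence with a bounded one. Every subsequence of the bounded sequence has a further subsequence that is a fixed function plus a null sequence. Both terms thus tend to zero. Consequently $|\<\Delta_ma,b\>|\le\epsilon_m\|a\|_\infty\|b\|_\infty$ for some positive $\epsilon_m\to0$.

Grothendieck's theorem (Pisier, 2012, Theorem~2.1) states that, for a bounded bilinear form $\varphi$ on $C(S)\times C(S)$ with $S$ compact, there are probabilities $\nu$ and $\nu'$ such that
\[
|\varphi(a,b)|\le K_G\|\varphi\|\,\nu(a^2)^{1/2}\nu'(b^2)^{1/2},
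\]
where $K_G$ is a universal constant. Since $L_\infty(\eta)$ is a $C(S)$ space, we obtain a finitely additive measure $\nu_m=\nu+\nu'$ of mass two, vanishing on $\eta$-null sets, with
\[
|\<\Delta_ma,b\>|\le K_G\epsilon_m\nu_m(a^2)^{1/2}\nu_m(b^2)^{1/2}.
\]
Remove a maximal disjoint family of sets $D$ satisfying $\nu_m(D)>\epsilon_m^{-1/2}\eta(D)$. The family is countable, and its union has $\eta$-measure at most $2\epsilon_m^{1/2}$. On the remaining set $A_m$ we have $\nu_m\le\epsilon_m^{-1/2}\eta$, so $\|1_{A_m}\Delta_m1_{A_m}\|\le K_G\epsilon_m^{1/2}$.

Intersect the $A_m$ along a subsequence with $\sum2\epsilon_m^{1/2}<\epsilon$. The resulting set $A$ has $\eta(A^c)<\epsilon$, and $1_AK1_A$ is a norm limit of finite-rank operators. This completes part (a).

\emph{Step 4: part (b).} Let $(a_n)$ and $(b_n)$ be null with $a_nb_n=0$ and $|a_n|,|b_n|\le1$. Let $V_n^\pm(t)$ be the variables of Lemma~\ref{lem:aff} for $a_n\pm b_n$. Likelihood ratios are tight, so Condition~\ref{c:add} shows that both $V_n^\pm(t)^2$ equal
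\[
R(ta_n)R(-ta_n)R(tb_n)R(-tb_n)+o_P(1).
\]
Thus $V_n^+(t)-V_n^-(t)\to0$ in probability. The last assertion of the lemma gives $\limsup_nE|V_n^+(t)-V_n^-(t)|=o(t^2)$. Its expansion then yields $E\{B(a_n+b_n)\}^2-E\{B(a_n-b_n)\}^2\to0$, which is (B).

Conversely, let $\I\ge0$ have the form (A), and let $(e_j)$ be an orthonormal basis. Under $(1+a)\d\eta$, observe independent normal variables with means $\<\I^{1/2}a,e_j\>$ and variance one. Then $B^*B=\I$ and $\rho(a)=O(\|a\|_\infty^2)$. Also $R(a+b)=R(a)R(b)\exp(-\<\I a,b\>)$, so (B) gives Condition~\ref{c:add}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Assume Condition~\ref{c:smooth} in Steps 1--5. By Theorem~\ref{thm:main}, $B^*B=\gamma+K$ with $K$ almost compact. We must show (i) for this $\gamma$, and (ii). Fix a measurable set $A$, and put $\ell=L(1_A)$ and $\Gamma=\int_A\gamma\,\d\eta$.

\emph{Step 1: the mean of $\ell$.} Let $(a_n)$ be null with $a_n^2=1_A$; almost every realization of $(1_A\sigma_n)$ is such a sequence. By \eqref{eq:null}, $E(Ba_n)^2\to\Gamma$. Linearity of $L$ gives, for fixed $t$,
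\begin{equation}\label{eq:sign}
\log R(\pm ta_n)=\tfrac12\ell\log(1-t^2)\pm\operatorname{artanh}(t)L(a_n)+o_P(1).
\end{equation}
Thus $V_n(t)\to(1-t^2)^{\ell/2}$ in probability, and the limit is integrable by Fatou's lemma. Lemma~\ref{lem:aff} yields $E(1-t^2)^{\ell/2}=1-\frac12t^2\Gamma+o(t^2)$. Equivalently, $E(1-e^{-s\ell})/s\to\Gamma$ as $s\downarrow0$. The integrand increases to $\ell$, so $\ell$ is integrable and $E\ell=\Gamma$.

By \eqref{eq:root}, every null sequence with $|a_n|\le1$ satisfies
\begin{equation}\label{eq:log}
\lim_{t\downarrow0}\limsup_nP\{|t^{-1}\log R(ta_n)-Ba_n|>\delta\}=0\qquad(\delta>0).
\end{equation}
Subtract the two equations in \eqref{eq:sign} and apply \eqref{eq:log} to $\pm a_n$. This gives $L(a_n)-Ba_n\to0$ in probability when $a_n^2=1_A$.

\emph{Step 2: the quadratic variation.} For $D\in\Pi_n$ put $\ell_D=L(1_{A\cap D})$, so that $\sum_D\ell_D=\ell$. Define
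\[
Q_n=\sum_D\ell_D^2,\qquad H_n=\sum_D\ell_D^2(\ell_D-1)^2,\qquad G_{n,M}=\{Q_n\le M,\ |\ell|\le M\}.
\]
Take $a_n=1_A\sigma_n$. Given the data, $L(a_n)$ has second moment $Q_n$ and fourth moment at most $3Q_n^2$. By the Paley--Zygmund inequality, $L(a_n)^2\ge Q_n/2$ with conditional probability at least $1/12$. Since $L(a_n)=Ba_n+o_P(1)$ is tight, so is $Q_n$.

On $G_{n,M}$, both $L(a_n)^2$ and $(Ba_n)^2$ are uniformly integrable, the latter by \eqref{eq:ui}. Hence $E(Q_n;G_{n,M})-E\{(Ba_n)^2;G_{n,M}\}\to0$. Using tightness and \eqref{eq:ui} once more,
\begin{equation}\label{eq:Q}
\lim_{M\to\infty}\limsup_n|E(Q_n;G_{n,M})-\Gamma|=0 .
\end{equation}

\emph{Step 3: the increments approach zero or one.} Fix $s>0$ with $e^s-1\le\epsilon_0$, and let $0<\tau\le1$. Let $W$ equal $1$ with probability $1-\tau$, and $e^{\pm s}$ with probabilities $\tau e^{\mp s/2}/\{2\cosh(s/2)\}$. Put $\beta=s\tanh(s/2)$. Then $EW=1$, $E\log W=-\tau\beta$, and
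\[
EW^x=1+\tau y(x),\qquad y(x)=\frac{\cosh\{s(x-1/2)\}}{\cosh(s/2)}-1 .
\]
On $z\ge0$, the function $\cosh(sz^{1/2})$ has second derivative at least $s^4/12$. Expand it about $z=1/4$ and substitute $z=1/4+x(x-1)$. With $c=s^4/\{24\cosh(s/2)\}$, we obtain
\begin{equation}\label{eq:cosh}
y(x)\ge\beta x(x-1)+cx^2(x-1)^2,\qquad x\in\mathbb R .
\end{equation}

Take independent copies $W_D$ of $W$. The sequence $b_n=\sum_D(W_D-1)1_{A\cap D}$ is almost surely null. Also $R(b_n)=\Psi_ne^{F(b_n)}$, where $\Psi_n=\prod_DW_D^{\ell_D}$. The conditional mean of $\Psi_n$ given the data is $Y_n=\prod_D\{1+\tau y(\ell_D)\}$.

Let $C_M$ denote constants free of $n$ and $\tau$. On $G_{n,M}$ we have $y(2\ell_D)\le-2\beta\ell_D+C_M\ell_D^2$, so $E(\Psi_n^2;G_{n,M})\le C_M$. Since $F(b_n)\to0$ in probability and $ER(b_n)\le1$, it follows that
\begin{equation}\label{eq:fatou}
\limsup_nE(Y_n;G_{n,M})\le1\quad\text{for every }M .
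\end{equation}

Jensen's inequality gives $Y_n\ge e^{-\tau\beta\ell}\ge1-\tau\beta\ell$ everywhere. For $\tau\le1/2$ we have a better bound on $G_{n,M}$. Combining $Y_n\ge1+\log Y_n$, $\log(1+\tau y)\ge\tau y-\tau^2y^2$ and \eqref{eq:cosh} gives
\[
Y_n\ge1-\tau\beta\ell+\tau(\beta Q_n+cH_n)-C_M\tau^2 .
\]
Apply \eqref{eq:fatou} with $M'\ge M$, using this bound on $G_{n,M}$ and the Jensen bound on the rest of $G_{n,M'}$. Let $M'\to\infty$, divide by $\tau$, and let $\tau\downarrow0$. As $E\ell=\Gamma$, the result is
\[
\limsup_nE(\beta Q_n+cH_n;G_{n,M})\le\beta\Gamma .
\]
By \eqref{eq:Q}, $\limsup_nE(H_n;G_{n,M})\to0$ as $M\to\infty$. This quantity is non-decreasing in $M$, so it is zero for all $M$. Thus $H_n\to0$ in probability.

\emph{Step 4: $\ell$ is a non-negative integer.} Take $\tau=1$. The same expansion in $z$ gives $\log\{1+y(x)\}=\beta x(x-1)+O\{x^2(x-1)^2\}$ on bounded sets. Put $u_n=\beta(Q_n-\ell)$. Then \eqref{eq:fatou} and Step 3 give $\limsup_nE(e^{u_n};G_{n,M})\le1$. Together with \eqref{eq:Q} and $E\ell=\Gamma$, this implies
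\[
\lim_{M\to\infty}\limsup_nE(e^{u_n}-1-u_n;G_{n,M})=0 .
\]
Hence $Q_n\to\ell$ in probability. Let $k_n$ count the cells with $\ell_D>1/2$. Then $k_n\le4Q_n$ and $|Q_n-k_n|\le4H_n+3k_nH_n^{1/2}$. So $k_n\to\ell$ in probability, and $\ell$ is almost surely a non-negative integer.

\emph{Step 5: the point process.} Almost surely, $r\mapsto L(1_{[0,r]})$ is non-decreasing and integer-valued on the rationals. Its right-continuous version defines a finite point process $N$ with mean measure $\gamma\,\d\eta$, which agrees with $L$ almost surely on each interval. Since $E|L(1_A)-L(1_{A'})|\le\int_{A\triangle A'}\gamma\,\d\eta$, agreement extends to all measurable sets, and then to simple functions.

If $\|c_n\|_\infty\to0$, then Condition~\ref{c:smooth} gives $R(e^{c_n}-1)\to1$ in probability, and weak continuity gives $L(c_n)\to0$ in probability. Thus $L(a)=\int a\,\d N$ for every bounded $a$. For $A=\U$, a multiple point would force $H_n\ge4$ for all $n$, so $N$ is simple. This proves (i). For null $(a_n)$ with $|a_n|\le1$ we now have $\log R(ta_n)=tL(a_n)+O\{t^2N(\U)\}+o_P(1)$, and \eqref{eq:log} gives (ii).

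\emph{Step 6: the converse.} Assume (i)--(iii). Let $U_j$ be the points of $N$, and put $J=N(\U)$, $G_k=\{J\le k\}$ and $\delta_k=E(J;G_k^c)$, so that $\delta_k\to0$. Define an increasing sequence of finite measures on $\U^2$ by
\[
\alpha_k(h)=E\left\{\sum_{i\ne j}h(U_i,U_j);G_k\right\}.
\]
Let $(a_n)$ be null with $|a_n|\le1$, and put $z_n=L(a_n)1_{G_k}$, which is bounded by $k$. By (ii), $E(z_nBa_n)=Ez_n^2+o(1)$. By (iii), $E(Ba_n)^2=EL(a_n^2)+o(1)$. Also $Ez_n^2=E\{L(a_n^2);G_k\}+\alpha_k(a_n\otimes a_n)$. Therefore
\begin{equation}\label{eq:pair}
0\le E(Ba_n-z_n)^2\le\delta_k-\alpha_k(a_n\otimes a_n)+o(1).
\end{equation}

We claim that $\alpha_k(a_n\otimes a_n)\to0$. By passing to subsequences, we may assume that $a_n\otimes a_n$ has a weak$^*$ limit $\chi$ in $L_\infty(\sum_k2^{-k}\alpha_k)$. If $m(n)$ grows fast enough, then $b_n=a_na_{m(n)}$ is null and $\alpha_k(b_n\otimes b_n)\to\alpha_k(\chi^2)$ for every $k$. Applying \eqref{eq:pair} to $(b_n)$ gives $\alpha_k(\chi^2)\le\delta_k$. The left side increases with $k$ and the right side tends to zero. Thus $\chi=0$, which proves the claim.

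Fix $t\le\epsilon_0$. By \eqref{eq:lik}, $R(ta_n)^{1/2}$ differs by $o_P(1)$ from $\prod_j\{1+ta_n(U_j)\}^{1/2}$. On $G_k$, this product equals
\[
1+\tfrac12tL(a_n)-\tfrac14t^2L(a_n^2)+\tfrac18t^2L(a_n)^2+O_k(t^3),
\]
where $O_k$ has a constant depending only on $k$. On $G_k^c$, it is at least $1+\frac12tL(a_n)-\frac12t^2J$. These expressions are dominated by an integrable variable, and $EL(a_n)\to0$. The claim therefore gives
\[
\int(p_{ta_n}^{1/2}-p^{1/2})^2=2-2ER(ta_n)^{1/2}\le\tfrac14t^2Ez_n^2+t^2\delta_k+O_k(t^3)+o(1).
\]
Since $R(ta_n)^{1/2}$ is uniformly integrable, we also have
\[
E[\{R(ta_n)^{1/2}-1\}z_n]=\tfrac12tEz_n^2+O_k(t^2)+o(1).
\]
Expanding the square,
\[
\int\left(p_{ta_n}^{1/2}-p^{1/2}-\tfrac12tz_np^{1/2}\right)^2\le t^2\delta_k+O_k(t^3)+o(1).
\]
With \eqref{eq:pair}, this gives $\omega(t)^2\le3\delta_k+O_k(t)$. Let $t\downarrow0$ and then $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:calc}]
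(a) The partitions separate points, so $\sum_D(\int_Da\,\d\mu)^2\to\sum_ua(u)^2\mu(\{u\})^2$ almost surely. The convergence is bounded on $\{|\mu|(\U)\le k\}$. On the complement, the expectation of the left side is $E[\{B(a\sigma_n)\}^2;|\mu|(\U)>k]$. By \eqref{eq:ui}, this tends to zero as $k\to\infty$, uniformly in $n$. The expectations therefore converge. Their limit is at most $\|B\|^2\int a^2\d\eta$, so a density $\gamma$ exists.

(b) The first assertion follows from Theorem~\ref{thm:point}, the convergence $t^{-1}\log R(ta)\to Ba$ in probability, and $E(Ba)=0$.

For the second, put $V=\{R(ta)R(-ta)\}^{1/2}$. The standing assumption gives $EV=1-\frac12t^2E(Ba)^2+o(t^2)$, and \eqref{eq:V} holds for the fixed direction $a$ with $\|r_\pm\|_{L_2(P)}=o(t)$. Moreover, $t^{-2}\log V\to\frac12\{\ddot F(a,a)-L(a^2)\}$ in $L_1(P)$.

For $G=\{|\log V|>1\}$, uniform integrability gives $P(G)\le E(|\log V|;G)=o(t^2)$. Then \eqref{eq:V} and the Cauchy--Schwarz inequality give $E(|V-1|;G)=o(t^2)$. On $G^c$ we have $|V-1-\log V|\le(\log V)^2$, whose expectation there is $o(t^2)$. Hence $EV-1=E\log V+o(t^2)$, and $E(Ba)^2=\int\gamma a^2\d\eta-E\ddot F(a,a)$.
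\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loss}]
Put $t=\|a\|_\infty$, and let $s$ be the square root of the complete-data likelihood ratio. We first show that $s=1+S/2+o(t)$ in $L_2$, uniformly in $a$, where $S$ is the complete-data score. For $Z\sim\eta$, this is Taylor's theorem.

In the Poisson case, put $M(h)=\int h\,(\d N-\zeta\,\d\eta)$, where $N$ is the complete process, so that $S=M(a)$. Let $h=(1+a)^{1/2}-1$ and $v=\int h^2\zeta\,\d\eta$. The Poisson exponential formula gives
\[
E[\{s-1-M(h)\}^2\mid\zeta]=2+v-2(1+v)e^{-v/2}\le C\min(v,v^2).
\]
The expectation of the right side is $o(t^2)$, because $v\le t^2\int\zeta\,\d\eta$ and the last integral has finite mean. Since $h-a/2=O(t^2)$, the expansion follows.

The argument for \eqref{eq:ui} now shows that $(s-1)^2/t^2$ is uniformly integrable along any sequence with $t\to0$. Let $m$ and $w$ be the conditional mean and variance of $s$ given the observed data. Then $R(a)=m^2+w$, and
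\[
0\le R(a)^{1/2}-m\le\min(w^{1/2},w/m).
\]
Here $w/t^2$ is uniformly integrable and $m\to1$ in probability, so this difference is $o(t)$ in $L_2$. Finally, $m=1+\frac12E(S\mid\text{data})+o(t)$ in $L_2$. All the laws involved are equivalent, so $\rho(a)=o(t)$.
\end{proof}

\section*{References}
\small
\begin{description}
\item[] Bickel, P.~J., Klaassen, C.~A.~J., Ritov, Y. and Wellner, J.~A. (1993). \emph{Efficient and Adaptive Estimation for Semiparametric Models}. Johns Hopkins University Press.
\item[] Escanciano, J.~C. (2016). Semiparametric identification and Fisher information. arXiv:1609.06421.
\item[] Huang, J. (1996). Efficient estimation for the proportional hazards model with interval censoring. \emph{Ann. Statist.} 24, 540--568.
\item[] Johnson, B.~E. and Parrott, S.~K. (1972). Operators commuting with a von Neumann algebra modulo the set of compact operators. \emph{J. Funct. Anal.} 11, 39--61.
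\item[] Kadison, R.~V. and Singer, I.~M. (1959). Extensions of pure states. \emph{Amer. J. Math.} 81, 383--400.
\item[] Kalton, N.~J. (1978). The endomorphisms of $L_p$ $(0\le p\le1)$. \emph{Indiana Univ. Math. J.} 27, 353--381.
\item[] Khan, S. and Tamer, E. (2010). Irregular identification, support conditions, and inverse weight estimation. \emph{Econometrica} 78, 2021--2042.
\item[] Le Cam, L. and Yang, G.~L. (1988). On the preservation of local asymptotic normality under information loss. \emph{Ann. Statist.} 16, 483--520.
\item[] Mao, L. (2018). A unified approach to calculation of information operators in semiparametric models. arXiv:1810.06138.
\item[] Mao, L. (2020). A unified approach to the calculation of information operators in semiparametric models. \emph{Biometrika} 107, 983--995.
\item[] Murphy, S.~A. (1995). Asymptotic theory for the frailty model. \emph{Ann. Statist.} 23, 182--198.
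\item[] P\'erez-Izquierdo, T. (2026). Semiparametric Fisher information in models parametrized by a normed space. arXiv:2604.00655.
\item[] Pisier, G. (2012). Grothendieck's theorem, past and present. \emph{Bull. Amer. Math. Soc.} 49, 237--323.
\item[] Schachermayer, W. and Weis, L. (1981). Almost compactness and decomposability of integral operators. \emph{Proc. Amer. Math. Soc.} 81, 595--599.
\item[] van der Vaart, A.~W. (1991). On differentiable functionals. \emph{Ann. Statist.} 19, 178--204.
\item[] van der Vaart, A.~W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\item[] Zeng, D. and Lin, D.~Y. (2010). A general asymptotic theory for maximum likelihood estimation in semiparametric regression models with censored data. \emph{Statist. Sinica} 20, 871--910.
\end{description}

\end{document}
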